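\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Invariant functionals and V-groups]{Invariant functionals on topological groups: applications to the compactification problem of de Vries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hausdorff topological group $G$ is a V-group if every Tychonoff $G$-space embeds equivariantly in a compact $G$-space. By a theorem of J.~de Vries, locally compact groups are V-groups. We prove that $G$ is a V-group if and only if it carries a nonzero invariant continuous functional, not necessarily additive, on the functions with precompact support. It follows that every V-group is locally precompact and that every $\sigma$-compact V-group is locally compact; thus the rationals are not a V-group. On the other hand, all locally pseudocompact groups and all non-null subgroups of $\mathbb R$ are V-groups, so a V-group need not be locally compact. We also show that the property passes in both directions between a group and its quotient by a locally compact normal subgroup.
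\end{abstract}

\maketitle

\section{Introduction}

In this paper topological groups are Hausdorff, and a {\it $G$-space} is a Tychonoff space on which the group $G$ acts continuously. A $G$-space is called {\it $G$-Tychonoff} if it is equivariantly homeomorphic to an invariant subspace of a compact $G$-space.

In 1975 J.~de Vries \cite{dv:75} asked whether every $G$-space is $G$-Tychonoff. The groups for which the answer is affirmative are called {\it V-groups}. Compact Lie groups are V-groups by a result of R.~Palais \cite{pal:60}, and de Vries \cite{dv:78} proved the same for all locally compact groups. The first group which is not a V-group was found by M.~Megrelishvili \cite{meg:88}. Later V.~Pestov \cite{pes:17} constructed a $G$-space with more than one point all of whose equivariant maps to compact $G$-spaces are constant.

What remains of de Vries' problem is to determine the class of V-groups. The closest earlier result is due to Megrelishvili and T.~Scarr \cite{ms:98}: every $\aleph_0$-bounded V-group is locally precompact. In the positive direction, S.~Antonyan and M.~Sanchis \cite{as:02} extended de Vries' theorem to locally pseudocompact groups, under an additional assumption on the phase space (it has to be a $b_f$-space). To our knowledge, the following questions have remained open; see \cite{ms:98} and the problem survey \cite{meg:07} for their background.

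\begin{question}\label{Q1} Is every V-group locally compact?
\end{question}

\begin{question}\label{Q2} Is every V-group locally precompact?
\end{question}

\begin{question}\label{Q3} Is every locally precompact group a V-group? In particular, is the group $\mathbb Q$ of the rationals a V-group?
\end{question}

We characterize the V-groups and answer all three questions. The answers are no, yes and no, respectively.

Let $\mathcal C(G)$ be the set of all continuous functions $u:G\to[0,1]$, and let $\mathcal K(G)$ consist of those $u\in\mathcal C(G)$ for which $\coz u=\{g \mid u(g)>0\}$ is precompact. The group acts on functions by the rule $(gu)(h)=u(hg)$. A net $(u_\alpha)$ {\it converges continuously} to a continuous function $u$ if for all $g\in G$ and $\varepsilon>0$ there are a neighborhood $O$ of $g$ and an index $\alpha_0$ such that $|u_\alpha(h)-u(h)|<\varepsilon$ for $h\in O$ and $\alpha\ge\alpha_0$.

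\begin{definition}\label{D:haar}
A Haar functional on $G$ is a function $I:\mathcal K(G)\to[0,\infty)$ such that:
\begin{enumerate}
\item[(H1)] $I(0)=0$ and $I$ is not identically zero;
\item[(H2)] $I(gu)=I(u)$ for all $g\in G$ and $u\in\mathcal K(G)$;
\item[(H3)] $I(u_\alpha)\to I(u)$ whenever $(u_\alpha)$ converges continuously to $u$ and the sets $\coz u_\alpha$ lie in one precompact set.
\end{enumerate}
\end{definition}

No additivity is required. On a locally compact group both the right Haar integral and the supremum norm are Haar functionals. Our main result is the following.

\begin{theorem}\label{T:main} A topological group is a V-group if and only if it admits a Haar functional.
\end{theorem}

By (H1), a group with a Haar functional contains a nonempty open precompact set. This answers Question~\ref{Q2} and removes the countability assumption from the theorem of Megrelishvili and Scarr:

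\begin{corollary}\label{C:lp} Every V-group is locally precompact. In particular, a Ra\u{\i}kov complete group is a V-group if and only if it is locally compact.
\end{corollary}

The next consequence answers Question~\ref{Q3}.

\begin{corollary}\label{C:sigma} A $\sigma$-compact group is a V-group if and only if it is locally compact. In particular, no countable nondiscrete group, such as $\mathbb Q$, is a V-group.
\end{corollary}

Haar functionals can be obtained from submeasures. By an {\it invariant submeasure} on a locally compact group $L$ we mean a monotone, subadditive, right invariant function $\nu$ from the compact subsets of $L$ to $[0,\infty)$, which vanishes at $\emptyset$ but not identically. A dense subgroup $G$ of $L$ is {\it $\nu$-thick} if every compact subset of $L\setminus G$ has compact neighborhoods of arbitrarily small submeasure.

\begin{theorem}\label{T:thick} Let $\nu$ be an invariant submeasure on a locally compact group $L$. Then every dense $\nu$-thick subgroup of $L$ is a V-group.
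\end{theorem}

For $G=L$ this is de Vries' theorem. Taking for $\nu$ the Haar measure, we obtain a negative answer to Question~\ref{Q1}, as well as the compactification theorem of Antonyan and Sanchis for arbitrary phase spaces:

\begin{corollary}\label{C:pseudo} Every locally pseudocompact group is a V-group.
\end{corollary}

\begin{corollary}\label{C:real} Every subgroup of $\mathbb R$ which is not Lebesgue null is a V-group. In particular, there is a separable metrizable V-group which is not locally compact.
\end{corollary}

These corollaries might suggest that the V-groups are just the groups which are thick for the Haar measure of their completion. That is not so, and additivity cannot be included in Definition~\ref{D:haar}:

\begin{theorem}\label{T:null} There is a V-group which is a dense Haar null subgroup of a compact metrizable abelian group and admits no additive Haar functional.
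\end{theorem}

\begin{remark} We do not know whether every V-group is $\nu$-thick for some invariant submeasure $\nu$ on its completion.
\end{remark}

Our method resembles that of Antonyan's paper \cite{ant:10}, where a locally compact subgroup is shown to act properly, in the sense of Palais \cite{pal:61}, on the ambient group. There a function $f$ is turned into an equivariant map $f_*$ to a space of functions on the group. A locally finite cover is pulled back along $f_*$ and then cut down to small sets. Our scheme is similar, with a functional in place of the cover, and smallness is what allows us to make functionals invariant and to localize them. The new step is that the scheme can be reversed. We construct one $G$-space whose compactifiability forces the existence of the functional.

In \cite{ant:10} properness serves to transfer topological properties between a group and its quotient by a locally compact subgroup. Theorem~\ref{T:main} yields a result of the same kind:

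\begin{theorem}\label{T:transfer} Let $H$ be a locally compact normal subgroup of a topological group $G$. Then $G$ is a V-group if and only if $G/H$ is a V-group.
\end{theorem}

Section~2 collects the background, and Section~3 contains the proofs.

\section{Preliminaries}

The unity of a group is denoted by $e$. For topological groups we refer to \cite{at:08}.

A bounded continuous function $\varphi$ on a $G$-space $X$ is {\it $G$-uniform} if for every $\varepsilon>0$ there is a neighborhood $V$ of $e$ such that $|\varphi(gx)-\varphi(x)|<\varepsilon$ for all $g\in V$ and $x\in X$. We use the following standard criterion (see \cite{dv:78}, \cite{asm:81}, \cite{meg:07}).

\begin{theorem}\label{T:crit} A $G$-space is $G$-Tychonoff if and only if the $G$-uniform functions separate points from closed sets.
\end{theorem}

A set $P\subset G$ is {\it precompact} if for every neighborhood $W$ of $e$ there is a finite $F\subset G$ with $P\subset FW\cap WF$. The group is {\it locally precompact} if $e$ has a precompact neighborhood. By a theorem of A.~Weil, the completion $\widehat G$ of such a group is locally compact, and the precompact subsets of $G$ are those with compact closure in $\widehat G$ (see \cite[\S 3.7]{at:08}).

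In Palais' terminology \cite{pal:61}, a set is {\it small} if every point has a neighborhood whose transporter to that set is relatively compact. We need the following version of the properness theorem \cite[Theorem~1.1]{ant:10}.

\begin{lemma}\label{L:small} Let $P$ and $Q$ be precompact subsets of a locally precompact group $G$.
\begin{enumerate}
\item[(a)] The transporter $\{g\in G\mid Qg\cap P\ne\emptyset\}=Q^{-1}P$ is precompact.
\item[(b)] If $H$ is a locally compact subgroup of $G$, then $\{h\in H\mid hQ\cap P\neq\emptyset\}$ has compact closure in $H$.
\end{enumerate}
\end{lemma}

\begin{proof} The sets $Q^{-1}P$ and $PQ^{-1}$ have compact closures in $\widehat G$. The subgroup $H$, being locally compact, is closed in $\widehat G$.
\end{proof}

If $F:G\times Z\to\mathbb R$ is continuous and $z_\alpha\to z$ in $Z$, then $F(\cdot,z_\alpha)$ converges continuously to $F(\cdot,z)$. In particular, for a continuous function $f$ on a $G$-space $X$, the formula
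$$f_*(x)(g)=f(gx)$$
defines an equivariant map which carries convergent nets to continuously convergent ones. It is the counterpart of the map $f_*$ of \cite{ant:10}.

A real function on a set of continuous functions on $G$ will be called {\it c-continuous} if it carries continuously convergent nets to convergent nets, preserving the limits.

\begin{lemma}\label{L:dini}
{\rm (a)} An upward directed family in $\mathcal C(G)$ with pointwise supremum $u\in\mathcal C(G)$ converges continuously to $u$.

{\rm (b)} Let $\Phi$ be c-continuous on $\mathcal C(G)$ with $\Phi(0)=0$. For every open cover $\mathcal O$ of $G$ and every $\varepsilon>0$ there is a finite $\mathcal F\subset\mathcal O$ such that $|\Phi(v)|<\varepsilon$ whenever $v\in\mathcal C(G)$ vanishes on $\bigcup\mathcal F$.
\end{lemma}

\begin{proof} (a) Given $g$ and $\varepsilon$, take a member $w$ with $w(g)>u(g)-\varepsilon$. Then $w>u-\varepsilon$ on a neighborhood of $g$, and the same holds for all larger members.

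(b) Otherwise each finite $\mathcal F\subset\mathcal O$ has a counterexample $v_{\mathcal F}$. The net $(v_{\mathcal F})$ converges continuously to $0$, while $|\Phi(v_{\mathcal F})|\ge\varepsilon$.
\end{proof}

For a locally precompact $G$, let $\mathcal D$ be the set of compactly supported continuous functions $\widehat G\to[0,1]$. By restriction we regard $\mathcal D$ as a subset of $\mathcal K(G)$. The formula $(tw)(h)=w(ht)$ defines an action of $\widehat G$ on $\mathcal D$.

\begin{lemma}\label{L:D} Let $I$ be a Haar functional on $G$. Then $I(w)>0$ for some $w\in\mathcal D$, and $I(tw)=I(w)$ for all $w\in\mathcal D$ and $t\in\widehat G$.
\end{lemma}

\begin{proof} Take $u\in\mathcal K(G)$ with $I(u)>0$. The functions $w\in\mathcal D$ with $w\le u$ on $G$ form an upward directed family with supremum $u$. The first assertion now follows from Lemma~\ref{L:dini}(a) and (H3).

For the second, choose a net $(g_\alpha)$ in $G$ which converges to $t$ and lies in a compact neighborhood of $t$. Then $I(w)=I(g_\alpha w)\to I(tw)$ by (H2) and (H3).
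\end{proof}

\section{Proofs}

We begin with a combinatorial lemma. Its proof is the classical diagonal argument on a tree of well-ordered sequences.

\begin{lemma}\label{L:ad} For every set $\Gamma$ there are a nonempty set $J$, a family $\{A_b\mid b\in B\}$ of countably infinite subsets of $J$, and labels $\theta_b\in\Gamma$, such that:
\begin{enumerate}
\item[(a)] $A_b\cap A_{b'}$ is finite for $b\ne b'$;
\item[(b)] for every map $c:J\to\Gamma$ there is $b\in B$ with $c(j)=\theta_b$ for all $j\in A_b$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $J$ consist of all finite-to-one maps from an ordinal to $\Gamma$, including the empty map. Their domains have cardinality at most $\max(|\Gamma|,\aleph_0)$, so $J$ is a set. Let $B$ consist of the maps $b:\delta\to\Gamma$ which are not in $J$, but whose restrictions $b|\beta$, $\beta<\delta$, all are. For such a map $\delta$ is a limit ordinal, and some value $\theta_b$ is taken infinitely often. The set $b^{-1}(\theta_b)$ meets each $\beta<\delta$ in a finite set, so it has order type $\omega$. Put
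$$A_b=\{b|\beta \mid b(\beta)=\theta_b\}.$$

If $b\ne b'$, then neither map is a restriction of the other. Hence they differ at some $\beta_0$ belonging to both domains. A common element of $A_b$ and $A_{b'}$ has the form $b|\beta$ with $\beta\le\beta_0$ and $b(\beta)=\theta_b$. This proves (a).

Given $c$, define $b(\beta)=c(b|\beta)$ by recursion, for as long as $b|\beta\in J$. Since $J$ is a set, the recursion stops, and it stops at a map $b\in B$. For $b|\beta\in A_b$ we have $c(b|\beta)=b(\beta)=\theta_b$.
\end{proof}

The next proposition is the main step. Its construction combines two old devices: limit points attached along an almost disjoint family, as in the Mr\'owka--Isbell spaces, and a point at the end of an infinite chain, as in \cite{jon:74} and \cite{meg:88}.

\begin{proposition}\label{P:test} Let $G$ be a V-group. Then there is a c-continuous function $\Phi:\mathcal C(G)\to[0,1]$ with $\Phi(0)=0<\Phi(1)$ which has the following property:
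\begin{enumerate}
\item[(U)] for every $\varepsilon>0$ there is a neighborhood $V$ of $e$ such that $|\Phi(gw)-\Phi(w)|<\varepsilon$ for all $g\in V$ and $w\in\mathcal C(G)$.
\end{enumerate}
\end{proposition}

\begin{proof} For $k=0,1,2,\dots$ let $S_k=\{k+w\mid w\in\mathcal C(G)\}$, and let $S=\bigcup_kS_k$. Each $S_k$ is invariant and contains the constant functions $k$ and $k+1$.

Call a function $\theta:G\times S\to[0,1]$ {\it regular} if
\begin{equation}\label{E:reg}
\theta(e,u_\alpha)\to\theta(g,u)
\end{equation}
whenever $g\in G$, the functions $u$ and $u_\alpha$ belong to one set $S_k$, and $(u_\alpha)$ converges continuously to $gu$. Let $\Gamma$ be the set of all functions which are not regular. For each $\theta\in\Gamma$ fix a {\it witness}, that is, data $g,u,(u_\alpha)$ as above for which \eqref{E:reg} fails. Apply Lemma~\ref{L:ad} to $\Gamma$.

\smallskip

{\it Step 1. The space $Y$.} Let $Y_0=G\times S\times J$, where $S$ and $J$ are discrete and $G$ acts by left multiplication on the first coordinate.

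Fix $b\in B$. Enumerate $A_b$ without repetitions as $j_0,j_1,\dots$, and let $g,u,(u_\alpha)$ be the witness for $\theta_b$. Put
$$E_b(\alpha,m)=\{(e,u_\beta,j_{2n})\mid \beta\ge\alpha,\ n\ge m\}\cup\{(g,u,j_{2n+1})\mid n\ge m\},$$
and let $E_b\subset Y_0$ be the union of these sets. Topologize $N_b=E_b\cup\{b\}$ by making the points of $E_b$ isolated and taking the sets $E_b(\alpha,m)\cup\{b\}$ as a base at $b$. These sets intersect in $\{b\}$. So $N_b$ is a Hausdorff space with one nonisolated point, and hence it is Tychonoff.

The set $E_b$ meets each orbit of $Y_0$ at most once. Therefore $(h,z)\mapsto hz$ is an equivariant homeomorphism of $G\times E_b$ onto an open subset of $Y_0$. Glue $T_b=G\times N_b$ to $Y_0$ along this homeomorphism, for every $b\in B$. We obtain a space
$$Y=Y_0\cup(G\times B)$$
with a continuous action of $G$, in which $Y_0$ and all the $T_b$ are open invariant subspaces.

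Each $T_b$ is also closed. Indeed, a point of $Y_0\setminus T_b$ has its own orbit as a neighborhood missing $T_b$. If $b'\ne b$, then by Lemma~\ref{L:ad}(a) the invariant neighborhood $G\times(E_{b'}(\alpha,m)\cup\{b'\})$ of $G\times\{b'\}$ misses $T_b$ for large $m$. In the same way each orbit of $Y_0$ is closed. Thus $Y$ is covered by clopen Tychonoff subspaces, and so it is Tychonoff.

\smallskip

{\it Step 2. The space $X$.} Define $f:Y\to[0,\infty)$ by
$$f(h,v,j)=v(h),\qquad f(h,b)=(gu)(h),$$
where $g$ and $u$ come from the witness for $\theta_b$. Clearly $f$ is continuous on $Y_0$. For $z\in N_b$, the function $f_*(z):h\mapsto f(h,z)$ equals $u_\beta$ if $z=(e,u_\beta,j_{2n})$, and equals $gu$ otherwise. Since $(u_\alpha)$ converges continuously to $gu$, the function $f$ is continuous at the points $(h,b)$ as well. Its oscillation on each orbit is at most $1$.

Let $X=Y\cup\{\infty\}$, where $Y$ is open, $\infty$ is a fixed point, and the sets
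$$U_k=\{\infty\}\cup\{y\in Y\mid f(y)>k\}$$
form a base at $\infty$. Since $GU_{k+1}\subset U_k$, the action on $X$ is continuous.

The function $f$ extends to a continuous map $X\to[0,\infty]$, which separates $\infty$ from every closed set not containing it. Also, a continuous function on $Y$ which vanishes on some $U_k\cap Y$ extends continuously to $X$. Hence $X$ is Tychonoff.

\smallskip

{\it Step 3. The functional.} Since $G$ is a V-group, Theorem~\ref{T:crit} gives a $G$-uniform function $\varphi:X\to[0,1]$ with $\varphi(\infty)=1$ and $\varphi=0$ on $f^{-1}(0)$. For $j\in J$ define
$$c(j):G\times S\to[0,1],\qquad c(j)(h,v)=\varphi(h,v,j).$$
We claim that some $c(j)$ is regular. Otherwise $c$ maps $J$ to $\Gamma$, and Lemma~\ref{L:ad}(b) provides $b\in B$ with $c(j)=\theta_b$ for all $j\in A_b$. In the notation of Step~1,
$$\varphi(g,u,j_{2n+1})=\theta_b(g,u),\qquad \varphi(e,u_\alpha,j_{2n})=\theta_b(e,u_\alpha)$$
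for all $n$ and $\alpha$. Continuity of $\varphi$ at $(e,b)$ gives first $\varphi(e,b)=\theta_b(g,u)$, and then $\theta_b(e,u_\alpha)\to\theta_b(g,u)$. This contradicts the choice of the witness.

Fix $j$ with $c(j)$ regular, and put $\Psi(v)=\varphi(e,v,j)$ for $v\in S$. By \eqref{E:reg} with $g=e$, the function $\Psi$ is c-continuous on each $S_k$. Applying \eqref{E:reg} to a constant net, we get
$$\Psi(hv)=\varphi(h,v,j)=\varphi\big(h(e,v,j)\big),\qquad h\in G,\ v\in S.$$
Since $\varphi$ is $G$-uniform, $\Psi$ satisfies (U) on all of $S$.

Finally, $\Psi(0)=0$. As $k\to\infty$, the points $(e,k,j)$ converge to $\infty$, so $\Psi(k)\to1$. Hence $\Psi(k)\ne\Psi(k+1)$ for some $k$, and
$$\Phi(w)=|\Psi(k+w)-\Psi(k)|$$
is the required function.
\end{proof}

\begin{proposition}\label{P:haar} If there is a function $\Phi$ as in Proposition~\ref{P:test}, then $G$ admits a Haar functional.
\end{proposition}

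\begin{proof} We first show that $G$ is locally precompact. Put $d=\Phi(1)$, and choose a symmetric neighborhood $V$ as in (U) for $\varepsilon=d/4$. Let $W$ be any open symmetric neighborhood of $e$.

The functions $w\in\mathcal C(G)$ whose cozero set is covered by finitely many left translates of $W$ form an upward directed family with supremum $1$. By Lemma~\ref{L:dini}(a) there are $w\in\mathcal C(G)$ and a finite $F\subset G$ with
$$\Phi(w)>3d/4,\qquad \coz w\subset FW.$$
For each $a\in G$ choose an open neighborhood $O_a$ of $a$ such that $O_a^{-1}F\subset a^{-1}FW$. By Lemma~\ref{L:dini}(b) there is a finite $A\subset G$ such that $\Phi(v)<d/2$ whenever $v$ vanishes on $\bigcup_{a\in A}O_a$.

If $g\in V$, then $\Phi(gw)>d/2$. Hence $w(qg)>0$ for some $a\in A$ and $q\in O_a$, and so
$$g\in q^{-1}FW\subset a^{-1}FW^2.$$
Thus $V\subset A^{-1}FW^2$. As $W$ is arbitrary and $V$ is symmetric, $V$ is precompact.

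Now define
$$I(u)=\sup_{g\in G}\Phi(gu),\qquad u\in\mathcal K(G).$$
Clearly (H2) holds and $I(0)=0$. The family $\mathcal K(G)$ is upward directed with supremum $1$, so $\Phi(u)>0$ for some $u\in\mathcal K(G)$. This gives (H1).

To prove (H3), fix a precompact set $P$ and $\varepsilon>0$. Apply Lemma~\ref{L:dini}(b) to a cover by open precompact sets. We get a precompact set $Q$ such that $\Phi(v)<\varepsilon$ whenever $v$ vanishes on $Q$. Let $V_\varepsilon$ be as in (U). By Lemma~\ref{L:small}(a), $Q^{-1}P\subset V_\varepsilon F'$ for some nonempty finite set $F'$.

Suppose that $\coz u\subset P$. If $g\notin Q^{-1}P$, then $gu$ vanishes on $Q$, so $\Phi(gu)<\varepsilon$. If $g\in V_\varepsilon k$ with $k\in F'$, then $\Phi(gu)<\Phi(ku)+\varepsilon$. Consequently,
$$0\le I(u)-\max_{k\in F'}\Phi(ku)\le\varepsilon.$$
So on $\{u\mid\coz u\subset P\}$ the functional $I$ is a uniform limit of c-continuous functions, and (H3) follows.
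\end{proof}

The formula \eqref{E:phi} below is a variant of the familiar smoothing of a function by a weighted maximum over a compact part of the group.

\begin{proposition}\label{P:suff} A group which admits a Haar functional is a V-group.
\end{proposition}

\begin{proof} Let $I$ be a Haar functional on $G$. Replacing it by $\min(I,1)$, we may assume that $I\le1$. Recall that $G$ is locally precompact.

Let $X$ be a $G$-space and $U$ an open neighborhood of a point $x_0$. Choose a symmetric neighborhood $V_0$ of $e$ and an open set $U'\ni x_0$ with $V_0U'\subset U$. Take a continuous $f:X\to[0,1]$ which equals $1$ near $x_0$ and vanishes outside $U'$. For a sufficiently small neighborhood $V\subset V_0$ of $e$ we have
\begin{equation}\label{E:f}
f(vx_0)=1\quad\text{and}\quad f(vx)=0\qquad\text{for all } v\in V,\ x\notin U.
\end{equation}
Let $W$ be an open symmetric neighborhood of $e$ in $\widehat G$ with $W^2\cap G\subset V$.

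By Lemma~\ref{L:D} there is $w\in\mathcal D$ with $I(w)>0$. Using a partition of unity, write $w=w_1+\dots+w_n$, where each $w_i\in\mathcal D$ vanishes outside a set $a_iW$ with $a_i\in G$. Since $I(0)=0$, two consecutive partial sums have different values of $I$. Thus there are $p,q\in\mathcal D$ and $a\in G$ such that
$$p+q\le1,\qquad q=0\ \text{ outside } aW,\qquad I(p+q)\ne I(p).$$

For $t\in\widehat G$ and $x\in X$ define $u_{t,x}\in\mathcal K(G)$ and a number $D(t,x)\in[0,1]$ by
$$u_{t,x}(g)=p(gt)+q(gt)f(a^{-1}gx),\qquad D(t,x)=|I(u_{t,x})-I(tp)|.$$
The expression $u_{t,x}(g)$ is jointly continuous in $(g,t,x)$. When $t$ ranges over a compact set, the sets $\coz u_{t,x}$ lie in one precompact set. By (H3), $I(u_{t,x})$ is continuous on $\widehat G\times X$. By Lemma~\ref{L:D}, $I(tp)=I(p)$. Hence $D$ is continuous. For $k\in G$ we have $ku_{t,x}=u_{kt,kx}$, and (H2) gives
\begin{equation}\label{E:D}
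D(kt,kx)=D(t,x).
\end{equation}

Take $\psi\in\mathcal D$ with $\psi(e)=1$ and $\psi=0$ outside $W$, and put
\begin{equation}\label{E:phi}
\varphi(x)=\max_{t\in\widehat G}\psi(t)D(t,x).
\end{equation}
This function is continuous because $\psi$ has compact support. By \eqref{E:D}, $\varphi(kx)=\max_t\psi(kt)D(t,x)$, whence
$$|\varphi(kx)-\varphi(x)|\le\sup_t|\psi(kt)-\psi(t)|.$$
So $\varphi$ is $G$-uniform.

If $g\in G$, $t\in W$ and $q(gt)>0$, then $a^{-1}g\in W^2\cap G\subset V$. Therefore \eqref{E:f} shows that $u_{e,x_0}=p+q$, and that $u_{t,x}=tp$ for $t\in W$ and $x\notin U$. Thus $\varphi(x_0)>0$ and $\varphi=0$ outside $U$. By Theorem~\ref{T:crit}, $X$ is $G$-Tychonoff.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{T:main}}. Necessity follows from Propositions~\ref{P:test} and~\ref{P:haar}. Sufficiency is Proposition~\ref{P:suff}. \qed

\bigskip

\noindent
{\it Proof of Corollary~\ref{C:sigma}}. One direction is de Vries' theorem. The argument for the other resembles the one showing that the order topology of a regular open algebra need not be Hausdorff (compare \cite{flo:55}, \cite{bgj:98}).

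Let $G=\bigcup_{n\ge1}K_n$ be a V-group, with each $K_n$ compact, and let $I$ be a Haar functional on $G$. Suppose that $G$ is not locally compact, and pick $t\in\widehat G\setminus G$.

Let $w\in\mathcal D$, and let $K\subset G$ be compact. For each open neighborhood $O$ of $K$ in $\widehat G$ choose a continuous $\chi_O:\widehat G\to[0,1]$ which vanishes near $K$ and equals $1$ outside $O$. We claim that
\begin{equation}\label{E:kill}
I(w\chi_O)\to I(w)\qquad\text{as $O$ shrinks to $K$}.
\end{equation}
Indeed, if $g\in G$, then $gt\notin K$. So $g$ has a neighborhood $Q$ in $G$ such that $Qt$ misses all sufficiently small $O$, and for these $O$ we have $t(w\chi_O)=tw$ on $Q$. Thus $t(w\chi_O)$ converges continuously to $tw$ on $G$. Now \eqref{E:kill} follows from (H3) and Lemma~\ref{L:D}.

Choose $w_0\in\mathcal D$ and a number $d$ with $I(w_0)>d>0$. By \eqref{E:kill} we can construct inductively $w_0\ge w_1\ge w_2\ge\cdots$ in $\mathcal D$ such that $I(w_n)>d$ and $w_n$ vanishes near $K_n$ for $n\ge 1$. This sequence converges continuously to $0$ on $G$, which contradicts (H3). \qed

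\bigskip

\noindent
{\it Proof of Theorem~\ref{T:thick}}. Let $G$ be a dense $\nu$-thick subgroup of $L$, so that $\widehat G=L$. For $u\in\mathcal K(G)$ put
$$I(u)=\inf\big\{s>0 \mid \nu\big(\overline{\{u>s\}}\big)\le s\big\},$$
where the closure is taken in $L$. Then $I(0)=0$, and (H2) holds because $\nu$ is right invariant. If $\nu(C)>0$ and $u\in\mathcal D$ equals $1$ near $C$, then $I(u)\ge\min(1,\nu(C))$. This gives (H1).

Suppose that $\nu(C)\le\varepsilon$ and $|u-v|\le\varepsilon$ on $G\setminus C$. Then $\{v>s+\varepsilon\}\subset\{u>s\}\cup C$, and likewise with $u$ and $v$ interchanged. By subadditivity,
\begin{equation}\label{E:kyfan}
|I(u)-I(v)|\le\varepsilon.
\end{equation}

Now let $(u_\alpha)$ converge continuously to $u$, with all cozero sets contained in a compact set $P\subset L$. Fix $\varepsilon>0$. Each $g\in G$ has an open neighborhood $O_g$ in $L$ such that eventually $|u_\alpha-u|<\varepsilon$ on $O_g\cap G$. The compact set $P\setminus\bigcup_gO_g$ misses $G$, so it has a compact neighborhood $C$ with $\nu(C)\le\varepsilon$. Finitely many of the $O_g$ cover $P\setminus\operatorname{int}C$. Hence eventually $|u_\alpha-u|\le\varepsilon$ on $G\setminus C$, and \eqref{E:kyfan} yields (H3). It remains to apply Theorem~\ref{T:main}. \qed

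\bigskip

\noindent
{\it Proof of Corollary~\ref{C:pseudo}}. By a theorem of Comfort and Trigos-Arrieta \cite{ct:95}, a locally pseudocompact group $G$ is locally precompact and meets every nonempty $G_\delta$-subset of $\widehat G$. The right Haar measure $\lambda$ of $\widehat G$ is completion regular \cite[\S 64]{hal:50}. So every compact set of positive measure contains a compact $G_\delta$-set of positive measure, and therefore meets $G$. Hence the compact subsets of $\widehat G\setminus G$ are null. By outer regularity, $G$ is $\lambda$-thick. \qed

\bigskip

\noindent
{\it Proof of Corollary~\ref{C:real}}. A non-null subgroup $G$ of $\mathbb R$ is uncountable, and hence dense. Let $G_0$ be a countable dense subgroup of $G$. If a compact set $N$ of positive measure missed $G$, then $N+G_0$ would also miss $G$. But $N+G_0$ has full measure by the Lebesgue density theorem, so $G$ would be null. Thus $G$ is thick for the Lebesgue measure, and Theorem~\ref{T:thick} applies.

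For the last assertion take the kernel of a nonzero $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$. It has countable index, so it is not null. Being a proper dense subgroup, it is not locally compact. \qed

\bigskip

\noindent
{\it Proof of Theorem~\ref{T:null}}. Let $L=\prod_{n\ge1}\mathbb Z/2^n\mathbb Z$, and write $\supp x=\{n\mid x_n\ne0\}$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N=\{1,2,\dots\}$ and put
$$G=\{x\in L\mid\supp x\notin\mathcal U\}.$$
This is a dense subgroup of $L$. Each of its elements has infinitely many zero coordinates, so $G$ is Haar null by the Borel--Cantelli lemma.

We define a submeasure in the spirit of the pathological submeasures of \cite{hc:75}. For $0<p<1$, let $\mu_p$ be the law of the random subset of $\mathbb N$ which omits each integer independently with probability $p$. Call a subset of $L$ {\it $p$-light} if it has the form
$$\{x\in L\mid\supp(x-t)\in\mathcal S\},$$
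where $t\in L$ and $\mathcal S\subset2^{\mathbb N}$ is a clopen upward closed family with $\mu_p(\mathcal S)\le p$. Such sets are clopen. For a compact $C\subset L$, let $\nu(C)$ be the minimum of $1$ and the infimum of the sums $\sum_ip_i$ over all finite covers of $C$ by $p_i$-light sets. Clearly $\nu$ is monotone, subadditive and invariant, and $\nu(\emptyset)=0$.

We check that $\nu(L)=1$. Consider finitely many $p_i$-light sets, given by $t^i$ and $\mathcal S_i$, with $\sum_ip_i<1$. Independently give each $n$ the color $i$ with probability $p_i$, and no color with the remaining probability. The set $R_i$ of integers not having color $i$ has law $\mu_{p_i}$. So there is a coloring with $R_i\notin\mathcal S_i$ for all $i$. Choose $x\in L$ with $x_n=t^i_n$ whenever $n$ has color $i$. Then $\supp(x-t^i)\subset R_i$, and $x$ lies in none of the given sets.

Next we check that $G$ is $\nu$-thick. Let $N\subset L\setminus G$ be compact, and let $\mathcal S$ be the family of all sets containing $\supp x$ for some $x\in N$. It is a compact subset of $\mathcal U$. Fix $p\in(0,1)$. We show that $\mu_p(\mathcal S)=0$, by a version of Sierpi\'nski's argument that ultrafilters are not measurable.

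Suppose not. The finite modifications of members of $\mathcal S$ form a Borel subset of $\mathcal U$, which has $\mu_p$-measure $1$ by the zero--one law. Cover $[0,1]$ by subintervals $\Delta_1,\dots,\Delta_r$ of length $p$, and let $\xi_1,\xi_2,\dots$ be independent uniform points of $[0,1]$. Each of the sets $\{n\mid\xi_n\notin\Delta_i\}$ has law $\mu_p$, so almost surely they all belong to $\mathcal U$. But their intersection is empty, a contradiction.

By compactness, $\mathcal S$ is the decreasing intersection of the clopen upward closed families
$$\mathcal S^{(m)}=\{R\mid R\supset R'\cap\{1,\dots,m\}\text{ for some }R'\in\mathcal S\}.$$
So $\mu_p(\mathcal S^{(m)})\le p$ for some $m$, and $N$ lies in a $p$-light set. Thus $G$ is $\nu$-thick, and it is a V-group by Theorem~\ref{T:thick}.

Finally, suppose that $I$ is a Haar functional on $G$ with $I(u+v)=I(u)+I(v)$ whenever $u+v\le1$. By (H2) and the density of $G$, we have $I(1_O)=\lambda(O)I(1)$ for every clopen $O\subset L$, where $\lambda$ is the normalized Haar measure. The indicator functions of the sets $\{x\mid x_1\ne0,\dots,x_m\ne0\}$ converge continuously to $0$ on $G$, while the measures of these sets exceed $\prod_n(1-2^{-n})>0$. Hence $I(1)=0$. Then $I(u)\le I(1)=0$ for all $u$, contrary to (H1). \qed

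\bigskip

\noindent
{\it Proof of Theorem~\ref{T:transfer}}. Let $\pi:G\to G/H$ be the quotient homomorphism. Every $G/H$-space is a $G$-space, and since $\pi$ is open, its $G$-uniform functions are $G/H$-uniform. So $G/H$ is a V-group whenever $G$ is.

Conversely, let $I$ be a Haar functional on $G/H$. As in \cite{ant:10}, choose a symmetric neighborhood $W$ of $e$ such that $W^3\cap H$ has compact closure $C_0$ in $H$. We may also assume that $\pi(W)$ is precompact. For any symmetric neighborhood $W'\subset W$ there is a finite $F\subset W$ with $W\subset HFW'$. In a representation $w=hyw'$ with $w\in W$, $h\in H$, $y\in F$ and $w'\in W'$, we have $h\in W^3\cap H$. Hence $W\subset C_0FW'$. Since $C_0F$ is compact, $W$ is covered by finitely many left translates of $W'W'$. So $G$ is locally precompact.

For $u\in\mathcal K(G)$ define a function $u^H$ on $G/H$ by
$$u^H(\pi(g))=\sup_{h\in H}u(hg).$$
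Let $(u_\alpha)$ converge continuously to $u$, with all cozero sets in a precompact set $P$. Let $Q$ be a precompact neighborhood of a point $g_0$. By Lemma~\ref{L:small}(b), for $g\in Q$ the suprema defining $u^H$ and all the $u_\alpha^H$ may be taken over one compact set $C\subset H$. Given $\varepsilon>0$, compactness of $C$ yields a neighborhood $Q'\subset Q$ of $g_0$ such that eventually
$$|u_\alpha(hg)-u(hg_0)|<\varepsilon\qquad\text{for all } h\in C,\ g\in Q'.$$
Therefore eventually $|u_\alpha^H-u^H(\pi(g_0))|\le\varepsilon$ on the neighborhood $\pi(Q')$. Applied to a constant net, this shows that $u^H\in\mathcal K(G/H)$. In general it shows that $(u_\alpha^H)$ converges continuously to $u^H$, with cozero sets in $\pi(P)$.

Since $(gu)^H=\pi(g)u^H$, the functional $I'(u)=I(u^H)$ satisfies (H2) and (H3), and $I'(0)=0$. Take $v\in\mathcal K(G/H)$ with $I(v)>0$, and a finite $F\subset G$ with $\coz v\subset\pi(FW)$. Choose $\beta\in\mathcal K(G)$ equal to $1$ on the precompact set $FW$. Then $u=\beta\cdot(v\circ\pi)$ satisfies $u^H=v$, so $I'(u)>0$. Thus $I'$ is a Haar functional, and $G$ is a V-group by Theorem~\ref{T:main}. \qed

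\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{ant:10} S.~A. Antonyan, {\it Proper actions on topological groups: applications to quotient spaces}, Proc. Amer. Math. Soc. {\bf 138} (2010), 3707--3716.

\bibitem{as:02} S.~Antonyan and M.~Sanchis, {\it Extension of locally pseudocompact group actions}, Ann. Mat. Pura Appl. (4) {\bf 181} (2002), 239--246.

\bibitem{asm:81} S.~A. Antonyan and Yu.~M. Smirnov, {\it Universal objects and compact extensions for topological transformation groups}, Dokl. Akad. Nauk SSSR {\bf 257} (1981), 521--526 (in Russian).

\bibitem{at:08} A.~Arhangel'skii and M.~Tkachenko, {\it Topological groups and related structures}, Atlantis Press/World Scientific, 2008.

\bibitem{bgj:98} B.~Balcar, W.~G{\l}\'owczy\'nski and T.~Jech, {\it The sequential topology on complete Boolean algebras}, Fund. Math. {\bf 155} (1998), 59--78.

\bibitem{ct:95} W.~W. Comfort and F.~J. Trigos-Arrieta, {\it Locally pseudocompact topological groups}, Topology Appl. {\bf 62} (1995), 263--280.

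\bibitem{flo:55} E.~E. Floyd, {\it Boolean algebras with pathological order topologies}, Pacific J. Math. {\bf 5} (1955), 687--689.

\bibitem{hal:50} P.~R. Halmos, {\it Measure theory}, Van Nostrand, New York, 1950.

\bibitem{hc:75} W.~Herer and J.~P.~R. Christensen, {\it On the existence of pathological submeasures and the construction of exotic topological groups}, Math. Ann. {\bf 213} (1975), 203--210.

\bibitem{jon:74} F.~B. Jones, {\it Hereditarily separable, non-completely regular spaces}, Lecture Notes in Math. {\bf 375}, Springer, 1974, 149--152.

\bibitem{meg:88} M.~Megrelishvili, {\it A Tychonoff $G$-space not admitting a compact $G$-extension or a $G$-linearization}, Russian Math. Surveys {\bf 43} (1988), no.~2, 177--178.

\bibitem{meg:07} M.~Megrelishvili, {\it Topological transformation groups: selected topics}, in: Open Problems in Topology II (E.~Pearl, ed.), Elsevier, 2007, 423--437.

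\bibitem{ms:98} M.~Megrelishvili and T.~Scarr, {\it Constructing Tychonoff $G$-spaces which are not $G$-Tychonoff}, Topology Appl. {\bf 86} (1998), 69--81.

\bibitem{pal:60} R.~S. Palais, {\it The classification of $G$-spaces}, Mem. Amer. Math. Soc. {\bf 36} (1960).

\bibitem{pal:61} R.~S. Palais, {\it On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. (2) {\bf 73} (1961), 295--323.

\bibitem{pes:17} V.~G. Pestov, {\it A topological transformation group without non-trivial equivariant compactifications}, Adv. Math. {\bf 311} (2017), 1--17.

\bibitem{dv:75} J.~de Vries, {\it Can every Tychonoff $G$-space equivariantly be embedded in a compact Hausdorff $G$-space?}, Report ZW~36, Mathematisch Centrum, Amsterdam, 1975.

\bibitem{dv:78} J.~de Vries, {\it On the existence of $G$-compactifications}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 26} (1978), 275--280.

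\end{thebibliography}

\end{document}
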